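# A short proof of the decomposition of Wasserstein geodesics and of the globalization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalletti proved, under two regularity assumptions, that the density of a Wasserstein geodesic in a non-branching $\mathsf{CD}^*(K,N)$ space is the product of a codimension-one density satisfying $\mathsf{CD}^*(K,N-1)$ and an explicit one-dimensional factor. We give a short proof that needs neither assumption. Its main step is to fix a point of the space and change variables in time. The same argument proves the Cavalletti–Milman globalization theorem.

## 1. Introduction

### Setting

Let $K\in\mathbb R$ and $1<N<\infty$. Let $(X,d,m)$ be a complete separable geodesic space with a locally finite Borel measure of full support. Geodesics $\gamma:[0,1]\to X$ have constant speed $\ell=\ell(\gamma)$, and we write $e_t(\gamma)=e(\gamma,t)=\gamma_t$.

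An *optimal plan* is a probability measure $\nu$ on geodesics such that $(e_0,e_1)_\sharp\nu$ is a $W_2$-optimal coupling. The space is *essentially non-branching* if every optimal plan between absolutely continuous measures is concentrated on a non-branching set of geodesics. Non-branching spaces have this property.

For $n>0$ put
$$\sigma^{(\alpha)}_{K,n}(\theta)=\frac{\sin(\alpha\theta\sqrt{K/n})}{\sin(\theta\sqrt{K/n})},\qquad \tau^{(\alpha)}_{K,N}(\theta)=\alpha^{1/N}\,\sigma^{(\alpha)}_{K,N-1}(\theta)^{1-1/N}.$$
As usual, $\sigma$ is written with $\sinh$ if $K<0$, equals $\alpha$ if $K\theta^2=0$, and equals $+\infty$ if $K\theta^2\ge n\pi^2$.

The condition $\mathsf{CD}^*(K,N)$ asks that any two boundedly supported, absolutely continuous probability measures be joined by an optimal plan $\nu$, with $(e_t)_\sharp\nu=\rho_tm$, for which
$$\rho_t(\gamma_t)^{-1/N}\ge\sigma^{(1-t)}_{K,N}(\ell)\,\rho_0(\gamma_0)^{-1/N}+\sigma^{(t)}_{K,N}(\ell)\,\rho_1(\gamma_1)^{-1/N}\tag{1}$$
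holds after integration against $\nu$, for all $t$ and with every $N'\ge N$ in place of $N$. Replacing $\sigma$ by $\tau$ gives $\mathsf{CD}(K,N)$. Requiring the latter only for measures supported in some neighbourhood of each point gives $\mathsf{CD}_{loc}(K,N)$.

Call a positive function $f$ on a subset of $\mathbb R$ *$(K,n)$-concave* if
$$f(t_\alpha)^{1/n}\ge\sigma^{(1-\alpha)}_{K,n}(t_1-t_0)\,f(t_0)^{1/n}+\sigma^{(\alpha)}_{K,n}(t_1-t_0)\,f(t_1)^{1/n}$$
whenever $t_0<t_\alpha=(1-\alpha)t_0+\alpha t_1<t_1$ lie in its domain. In the language of [Ca], a density $h$ along $\gamma$ "verifies $\mathsf{CD}^*(K,N-1)$" when $1/h$ is $(K\ell^2,N-1)$-concave.

Fix a $W_2$-geodesic $\mu_t=\rho_tm$, $t\in[0,1]$, with optimal plan $\nu$ and $d^2/2$-concave Kantorovich potential $\varphi$. Put
$$\varphi_0=\varphi,\qquad \varphi_t(x)=\sup_{y\in X}\Big[\varphi(y)-\frac{d^2(x,y)}{2t}\Big]\quad(0<t\le1).$$
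For each $x$, the function $t\mapsto t\varphi_t(x)$ is a supremum of affine functions, hence convex. Let $\Phi_t(x)$ be its right derivative at $t\in(0,1)$. We shall see in (9) that $\Phi_t(\gamma_t)=\varphi(\gamma_0)$. So $\Phi_t$ extends the function of the same name in [Ca] to all of $X$.

### The theorem

**Theorem.** *Let $(X,d,m)$ be essentially non-branching and satisfy $\mathsf{CD}_{loc}(K,N)$ or $\mathsf{CD}^*(K,N)$. There are versions of the densities $\rho_t$ and a Borel set $G$ of nonconstant geodesics, containing $\nu$-almost every nonconstant geodesic, such that every $e_t$ is injective on $G$ and the following hold.*

**(A) Decomposition.** *Let $G_a=\{\gamma\in G:\varphi(\gamma_0)=a\}$. Then $\nu|_G=\int C(a)\,\nu_a\,da$, where $\nu_a$ is a probability measure on $G_a$ if $C(a)>0$, and $\nu_a=0$ otherwise. There are positive Borel functions $h_t(\gamma)$ and $\lambda_t(\gamma)$, continuous in $t\in[0,1]$, such that for every $\gamma\in G$, with $a=\varphi(\gamma_0)$,*
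$$\rho_t(\gamma_t)=C(a)\,\frac{h_t(\gamma)}{\lambda_t(\gamma)}\qquad(0\le t\le1),\tag{2}$$
*the function $t\mapsto1/h_t(\gamma)$ is $(K\ell^2,N-1)$-concave on $[0,1]$, and*
$$\frac1{\lambda_t(\gamma)}=\lim_{\delta\to0}\frac{\Phi_t(\gamma_t)-\Phi_t(\gamma_{t+\delta})}{\delta}\qquad(0<t<1).\tag{3}$$
*Moreover, $h_t$ is the density of $(e_t)_\sharp\nu_a$ with respect to the codimension-one conditional measure of $m$. Precisely, the measures $m_{a,t}=(e_t)_\sharp(h_t^{-1}\nu_a)$ satisfy*
$$m|_{e(G_a\times[0,1])}=\int_0^1m_{a,t}\,dt\ \text{ for a.e. }a,\qquad m|_{e_t(G)}=\int(\lambda_t\circ e_t^{-1})\,m_{a,t}\,da\ \text{ for all }t.\tag{4}$$

**(B) Globalization.** *For every $\gamma\in G$ we have $1/\rho_t(\gamma_t)=L(t)Y(t)$ on $[0,1]$, where $L$ is positive and concave and $Y$ is $(K\ell^2,N-1)$-concave. For $\nu$-a.e. $\gamma$ and all $t\in[0,1]$,*
$$\rho_t(\gamma_t)^{-1/N}\ge\tau^{(1-t)}_{K,N}(\ell)\,\rho_0(\gamma_0)^{-1/N}+\tau^{(t)}_{K,N}(\ell)\,\rho_1(\gamma_1)^{-1/N}.\tag{5}$$
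*In particular, $(X,d,m)$ satisfies $\mathsf{CD}(K,N)$.*

### Previous results

Part (A) is the main theorem of Cavalletti [Ca, Theorem 1.1]. It is proved there for non-branching spaces under two assumptions: the map $\gamma_t\mapsto\ell(\gamma)$ is locally Lipschitz, and the limit in (3) exists and is positive and finite. Formula (3) is obtained for almost every $t$ [Ca, Theorem 7.8]. The proof uses the metric coarea formula, codimension-one Hausdorff measures, and a blow-up comparison of two disintegrations. Inequality (5) is deduced when $\ell(\gamma)$ is a suitable function of $\varphi(\gamma_0)$ [Ca, Theorem 1.2].

Cavalletti and Milman [CMi] proved (B) when $m(X)<\infty$. They also proved a change-of-variables formula [CMi, Theorem 11.4], which is an analogue of (A) for intermediate potentials and needs no regularity assumption. Their 137-page paper develops a third-order theory of Kantorovich potentials, uses the $L^1$ ray decomposition, compares two disintegrations, and bootstraps regularity. Li [Li] removed the finiteness assumption by the same route. I know of no shorter proof in the literature.

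### What is new

The contribution is the proof. Three short arguments replace the main technical parts of [Ca] and [CMi].

1. The comparison of disintegrations ([Ca, §§5–7], [CMi, §§10–11]) is replaced by Fubini's theorem and the area formula on the real line (Proposition 7). This computes the conditional measures directly, without a coarea formula, ray decomposition or blow-up.
2. The third-order inequality of [CMi, §5] is obtained as the discriminant inequality of one quadratic form (Lemmas 1 and 6).
3. The concavity of $Y$ [CMi, §12] follows by writing $Y$ as a minimum of functions already known to be $(K\ell^2,N-1)$-concave (§6).

As a by-product, (A) holds without the two assumptions of [Ca], and (3) holds at every interior time.

Several ideas are borrowed, and all of them are proved below in the form needed. Transporting intervals of unequal lengths to gain a dimension comes from [CS] and [Ca]. From [CMi] come the level sets of the intermediate potentials, the functions $U$, $z$ and $L$, and the use of affine dependence on $s$ to gain regularity. The time regularity of $\varphi_t$ goes back to [AGS]. Lemmas 2–5 are variants of known facts; compare [Ca], [CMi] and [Li].

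### What is quoted

Besides textbook measure theory and Kantorovich duality, we use two background results on essentially non-branching spaces.

**(Q1)** $\mathsf{CD}_{loc}(K,N)$ implies $\mathsf{CD}^*(K,N)$, which implies that $X$ is proper. See [BS] for non-branching spaces, and [EKS], [CMo] for the extension. We therefore assume $\mathsf{CD}^*(K,N)$ from now on.

**(Q2)** If $\mu_0,\mu_1\in\mathcal P_2(X)$ and $\mu_0\ll m$, there is a unique optimal plan between them. It is induced by a map $\gamma_0\mapsto\gamma$, and its marginals at times $t<1$ are absolutely continuous. This is [CMo, Theorem 1.1], extending [Gi]. It requires only a measure contraction property with some curvature constant, which $\mathsf{CD}^*(K,N)$ implies.

We also use three elementary properties of $(K,n)$-concave functions.

**(C1)** The class is closed under positive multiples, positive pointwise limits and positive infima.

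**(C2)** A positive continuous $f$ on an open interval is $(K,n)$-concave if and only if $w=f^{1/n}$ satisfies $w''+\frac Knw\le0$ in distributions. This is Sturm comparison.

**(C3)** A $(K,n)$-concave function on a dense subset of $(0,1)$ has a continuous extension to $[0,1]$, which is positive and locally Lipschitz on $(0,1)$. Indeed, drop either term of the defining inequality. This shows that $w(t)/\sin((t_1-t)\sqrt{K/n})$ is nondecreasing for $t<t_1$, and that $w(t)/\sin((t-t_0)\sqrt{K/n})$ is nonincreasing for $t>t_0$, with the usual changes if $K\le0$.

Injective Borel maps between Borel subsets of Polish spaces have Borel images and Borel inverses. We use this without comment.

## 2. Three metric lemmas

The triangle and Cauchy–Schwarz inequalities give $\frac{d^2(o,y)}{t'}\le\frac{d^2(o,x)}{t}+\frac{d^2(x,y)}{t'-t}$ for $0<t<t'$. Hence
$$\varphi_t(x)-\varphi_{t'}(y)\le\frac{d^2(x,y)}{2(t'-t)}\qquad(0\le t<t'\le1).\tag{6}$$

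Let $G_\varphi$ be the set of geodesics with $\varphi_0(\gamma_0)-\varphi_1(\gamma_1)=\ell^2/2$. By Kantorovich duality, $\nu(G_\varphi)=1$, and every boundedly supported probability measure on $G_\varphi$ is an optimal plan. Comparing with the endpoints of one such geodesic in (6) shows that $\varphi_t$ is finite for $0<t<1$. We write $\dot\varphi_t(x)$ for its right derivative in $t$.

Along $\gamma\in G_\varphi$, inequality (6) is an equality for the times $0,1$, and therefore for all pairs of times. Thus
$$a_s(\gamma):=\varphi_s(\gamma_s)=\varphi(\gamma_0)-s\ell^2/2\qquad(0\le s\le1).$$

**Lemma 1.** *Fix $\gamma\in G_\varphi$ and put $U(t,\varepsilon)=\varphi_{t+\varepsilon}(\gamma_t)-\varphi_t(\gamma_t)-\varepsilon\ell^2/2$. If $t_0,t_1\in[0,1]$ and $0\le t_0+\varepsilon_0<t_1+\varepsilon_1\le1$, then*
$$U(t_0,\varepsilon_0)-U(t_1,\varepsilon_1)\le\frac{\ell^2(\varepsilon_1-\varepsilon_0)^2}{2(t_1-t_0+\varepsilon_1-\varepsilon_0)}.\tag{7}$$

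*Proof.* Let $T=t_1-t_0$ and $E=\varepsilon_1-\varepsilon_0$. By (6), the left side is at most
$$\frac{\ell^2T^2}{2(T+E)}-\frac{\ell^2(T-E)}2=\frac{\ell^2E^2}{2(T+E)}.\qquad\square$$

Taking $(t_0,\varepsilon_0)=(0,0)$ or $(t_1,\varepsilon_1)=(1,0)$ gives, for $t,t+\varepsilon\in(0,1)$,
$$-\frac{\ell^2\varepsilon^2}{2(t+\varepsilon)}\le U(t,\varepsilon)\le\frac{\ell^2\varepsilon^2}{2(1-t-\varepsilon)}.\tag{8}$$
Consequently
$$\dot\varphi_t(\gamma_t)=\ell^2/2,\qquad a_s(\gamma)=\varphi_t(\gamma_t)+(t-s)\dot\varphi_t(\gamma_t),\qquad\varphi(\gamma_0)=\Phi_t(\gamma_t).\tag{9}$$

For the next two lemmas, let $\gamma,\eta\in G_\varphi$ have lengths $\ell,\ell'$, and put $\Delta_s=a_s(\eta)-a_s(\gamma)$. Applying (6) to $\eta_s$ and $\gamma_t$, in the order of their times, gives
$$2(t-s)\Delta_s\le d^2(\eta_s,\gamma_t)-(t-s)^2\ell^2\qquad(s,t\in[0,1]).\tag{10}$$
Call a member of $G_\varphi$ *solitary* if no other member has the same initial point or the same final point.

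**Lemma 2.** *Suppose $\gamma_t=\eta_{t'}$ with $0<t\le t'<1$. Then*
$$t\ell\le t'\ell',\qquad(1-t')\ell'\le(1-t)\ell.$$
*If $\gamma$ and $\eta$ are distinct and solitary, then $t<t'$ and $\Delta_s>0$ for all $s\in[0,1)$.*

*Proof.* Use (10) twice, exchanging the two geodesics:
$$2(t-s)\Delta_s\le(t'-s)^2\ell'^2-(t-s)^2\ell^2\le2(t'-s)\Delta_s.$$
If $t<t'$, this forces $\Delta_s\ge0$. If $t=t'$, then $\Delta_s=0$ by (9). The cases $s=0$ and $s=1$ now give the two inequalities.

Suppose $\Delta_0=0$. Then $t'\ell'=t\ell$, so the path that follows $\eta$ up to the meeting point and then follows $\gamma$ has length $\ell$. Also
$$d^2(\eta_0,\gamma_1)/2\ge\varphi_0(\eta_0)-\varphi_1(\gamma_1)=\ell^2/2.$$
Hence this path, at constant speed, belongs to $G_\varphi$. If $\gamma$ and $\eta$ are solitary, it equals both of them.

So distinct solitary geodesics have $\Delta_0>0$. This gives $t<t'$, and $\Delta_s=(1-s)\Delta_0+s\Delta_1>0$ for $s<1$. $\square$

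**Lemma 3.** *If $\Delta_s=0$, then $d(\gamma_t,\eta_{t'})\ge|(t-s)\ell-(t'-s)\ell'|$ for all $t,t'\in[0,1]$.*

*Proof.* By (10),
$$|t-s|\ell\le d(\eta_s,\gamma_t)\le|t'-s|\ell'+d(\gamma_t,\eta_{t'}).$$
Together with the symmetric inequality, this settles the case where $t$ and $t'$ lie on the same side of $s$. Otherwise assume $t<s<t'$. Cauchy–Schwarz and (6) give
$$\big((s-t)\ell+(t'-s)\ell'\big)^2\le(t'-t)\big((s-t)\ell^2+(t'-s)\ell'^2\big)=2(t'-t)\big(a_t(\gamma)-a_{t'}(\eta)\big)\le d^2(\gamma_t,\eta_{t'}).\qquad\square$$

## 3. The Jacobian and the second time derivative

**Lemma 4.** *$\nu$-a.e. geodesic is solitary, and every $e_t$ is injective on the solitary geodesics. For each $t\in(0,1)$, inequality (1) holds $\nu$-a.e.*

Since $\nu$ is arbitrary, the last assertion applies to every optimal plan between absolutely continuous measures.

*Proof.* Consider the analytic set of points from which two members of $G_\varphi$ start. If it had positive measure, we could select two such geodesics measurably and give each half the mass. After restricting and normalizing, we would obtain an optimal plan contradicting (Q2). The same applies to final points. So $\nu$-a.e. geodesic is solitary, and injectivity follows from Lemma 2.

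Let $H$ be a bounded Borel set of geodesics with $\nu(H)>0$. By (Q2), $\nu|_H/\nu(H)$ is the only optimal plan between its endpoints. By injectivity, its densities along its geodesics are $\rho_t(\gamma_t)/\nu(H)$. So $\mathsf{CD}^*(K,N)$ gives (1) integrated over $H$. Since $H$ is arbitrary, (1) holds a.e. $\square$

**Lemma 5.** *There are a Borel set $G$ of solitary geodesics with $\nu(G)=1$ and a Borel function $J:G\times[0,1]\to(0,\infty)$, continuous and $(K\ell^2,N)$-concave in $t$, such that*
$$m(e_t(H))=\int_HJ(\gamma,t)\,\nu(d\gamma)\qquad\text{for all Borel }H\subset G\text{ and all }t\in[0,1].\tag{11}$$

*Proof.* Let $Q=\mathbb Q\cap[0,1]$. Apply Lemma 4 to the restrictions of $\nu$ to time intervals with endpoints in $Q$. We obtain a Borel set $G$ of solitary geodesics, of full measure, along which $t\mapsto1/\rho_t(\gamma_t)$ is positive, finite and $(K\ell^2,N)$-concave on $Q$. Let $J(\gamma,\cdot)$ be its continuous extension from $Q\cap(0,1)$, given by (C3). By injectivity, (11) holds for $t\in Q\cap(0,1)$.

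*Endpoints.* Concavity on $Q$ gives $J(\gamma,0)\ge1/\rho_0(\gamma_0)$. Conversely, let $H\subset G$ be compact. As $t\downarrow0$ in $Q$, the set $e_t(H)$ eventually lies in any given neighbourhood of $e_0(H)$. Fatou's lemma gives
$$\int_HJ(\gamma,0)\,d\nu\le\liminf_{t\downarrow0}m(e_t(H))\le m(e_0(H))=\int_H\frac{d\nu}{\rho_0(\gamma_0)}.$$
So $J(\gamma,0)=1/\rho_0(\gamma_0)$ a.e., and likewise at $t=1$. After we discard a null set, (11) holds on $Q$.

*Irrational $t$.* Repeating the first paragraph with $Q\cup\{t\}$ shows that $J(\gamma,t)=1/\rho_t(\gamma_t)$ a.e. It remains to check that $m(e_t(H))=0$ when $H\subset G$ is bounded, Borel and $\nu$-null. Otherwise, lift the normalized measure $m|_{e_t(H)}$ to $H$. This gives an optimal plan. By (Q2) on the interval $[t,1]$, we get $m(e_{t'}(H))>0$ for rational $t'\in(t,1)$, contradicting (11) at $t'$. $\square$

By (11), we may choose the densities so that $\rho_t(\gamma_t)=1/J(\gamma,t)$ on $G\times[0,1]$. For a constant geodesic, (5) is just the concavity in Lemma 5. We now remove the constant geodesics from $G$ and write $\nu$ for $\nu|_G$. Identity (11) survives this, and it survives the removal of further null sets.

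Since $t\varphi_t(x)$ is convex, for each $x$ the function $t\mapsto\dot\varphi_t(x)$ has a derivative $\ddot\varphi_t(x)$ at almost every $t$. Call $t$ *regular for $\gamma$* if this derivative exists at $x=\gamma_t$. By Fubini's theorem and $\mu_t\ll m$, almost every $t$ is regular for $\nu$-a.e. $\gamma$. Discard the other geodesics.

**Lemma 6.** *There is a Borel function $z$ on $G\times(0,1)$, nondecreasing and right-continuous in $t$, such that for every $\gamma\in G$ we have $z(t)=\ddot\varphi_t(\gamma_t)/\ell^2$ for a.e. $t$, and*
$$-\frac1t\le z(t)\le\frac1{1-t},\qquad\frac{z(t_1)-z(t_0)}{t_1-t_0}\ge z(t_0)z(t_1)\quad(t_0<t_1).\tag{12}$$

*Proof.* At regular times define $z(t)=\ddot\varphi_t(\gamma_t)/\ell^2$, so that
$$U(t,\varepsilon)=\tfrac12\ell^2z(t)\varepsilon^2+o(\varepsilon^2).$$
The bounds on $z$ follow from (8). For regular $t_0<t_1$, put $\varepsilon_i=\delta\xi_i$ in (7) and let $\delta\to0$:
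$$z(t_0)\xi_0^2-z(t_1)\xi_1^2\le\frac{(\xi_1-\xi_0)^2}{T}\qquad(\xi_0,\xi_1\in\mathbb R,\ T=t_1-t_0).$$
Taking $\xi_0=\xi_1$ shows that $z$ is nondecreasing. The discriminant condition is $(1-Tz(t_0))(1+Tz(t_1))\ge1$, which is the last inequality in (12).

Now replace $z$ by its right-continuous version $\lim_kk\int_t^{t+1/k}z$. It is jointly Borel, and (12) passes to the limit. $\square$

For $s\in[0,1]$ define, suppressing $\gamma$ from the notation,
$$p_s(t)=1+(t-s)z(t),\qquad Y_s(t)=p_s(t)J(t).$$
If $0<s<1$, the bounds in (12) give $p_s>0$ on $(0,1)$.

## 4. Changing variables in time

**Proposition 7.** *Fix $s\in[0,1)$ such that $p_s>0$ on $G\times(0,1)$, and let $G^s_a=\{\gamma\in G:a_s(\gamma)=a\}$. Then $e$ is injective on $G^s_a\times(0,1)$, and $(a_s)_\sharp\nu$ has a Lebesgue density $C_s$. Write $\nu=\int C_s(a)\nu^s_a\,da$ for the disintegration over $a_s$. For a.e. $a$,*
$$m|_{e(G^s_a\times(0,1))}=C_s(a)\;e_\sharp\big(\ell^2Y_s\;\nu^s_a\otimes dt\big).\tag{13}$$

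*Proof.* Fix $x\in X$ and put
$$S_x=\{t\in(0,1):x\in e_t(G)\},\qquad A_x(t)=\varphi_t(x)+(t-s)\dot\varphi_t(x).$$
For $t\in S_x$, let $\gamma\in G$ be the geodesic with $\gamma_t=x$. By (9),
$$A_x(t)=a_s(\gamma)=\varphi_t(x)+(t-s)\ell(\gamma)^2/2.$$

By Lemma 2, $A_x$ is strictly increasing on $S_x$. This proves the injectivity claim. The length inequalities in Lemma 2 show that $\log\ell(\gamma)$ is a locally Lipschitz function of $t\in S_x$, so $A_x$ is locally Lipschitz on $S_x$. Finally, for each $\gamma\in G$ and a.e. $t$, at $x=\gamma_t$ we have
$$A_x'(t)=2\dot\varphi_t(x)+(t-s)\ddot\varphi_t(x)=\ell^2p_s(t)>0.$$

Let $f\ge0$ be Borel on $X\times\mathbb R$. Use (11), then the one-dimensional area formula for $A_x|_{S_x}$, exchanging integrals as needed:
$$\begin{aligned}
\int_G\int_0^1f(\gamma_t,a_s(\gamma))\,\ell^2p_sJ\,dt\,d\nu
&=\int_X\int_{S_x}f(x,A_x(t))\,|A_x'(t)|\,dt\,dm\\
&=\int_X\int_{A_x(S_x)}f(x,a)\,da\,dm\\
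&=\int_{\mathbb R}\int_{e(G^s_a\times(0,1))}f(x,a)\,dm\,da.
\end{aligned}$$

Take $f=1_Z(a)$ with $Z$ Lebesgue-null. The weight on the left is positive, so $\nu(a_s\in Z)=0$. Hence $C_s$ exists.

Now disintegrate $\nu$ on the left and take $f=1_B(x)1_I(a)$. Here $I$ is any Borel set, and $B$ ranges over a countable generating $\pi$-system of bounded sets that exhausts $X$. This gives (13). $\square$

## 5. Gaining one dimension

**Proposition 8.** *Fix $s\in(0,1)$. For $\nu$-a.e. $\gamma$, the function $Y_s$ is $(K\ell^2,N-1)$-concave on $(0,1)$.*

*Proof.* Fix $a$ with $C_s(a)>0$ for which (13) holds. It suffices to prove the claim for $\nu^s_a$-a.e. $\gamma$. Parametrize $\gamma\in G^s_a$ by arclength from $\gamma_s$:
$$\gamma[r]=\gamma_{s+r/\ell},\qquad y_\gamma(r)=C_s(a)\,\ell\,Y_s(s+r/\ell),\qquad r\in I_\gamma=(-s\ell,(1-s)\ell).$$
The function $y_\gamma$ is positive, locally bounded and right-continuous. By Proposition 7, the map $(\gamma,r)\mapsto\gamma[r]$ is injective and carries $y_\gamma(r)\,dr\,\nu^s_a(d\gamma)$ to the restriction of $m$ to its image. By Lemma 3, the map $\gamma[r]\mapsto r$ is $1$-Lipschitz on that image.

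Fix rationals $r_0<r_1$ and $b_0,b_1>0$, and let $r_\alpha,b_\alpha$ be their affine interpolations. Let $H\subset G^s_a$ be a bounded Borel set of positive $\nu^s_a$-measure on which $[r_i,r_i+b_i]\subset I_\gamma$ for $i=0,1$. Choose $\gamma$ according to $\nu^s_a(\cdot\,|H)$ and, independently, $v$ uniformly in $[0,1]$. Consider the random geodesic
$$\alpha\mapsto\gamma[r_\alpha+vb_\alpha].$$

Its law is an optimal plan. Indeed, its cost equals that of the monotone coupling of the uniform measures on the two intervals $[r_i,r_i+b_i]$, which is optimal on $\mathbb R$. Any competitor projects under $\gamma[r]\mapsto r$ to a coupling of these uniform measures, and the projection does not increase cost.

At time $\alpha$, this plan has density $1/(\nu^s_a(H)\,b_\alpha\,y_\gamma(r))$ at the points $\gamma[r]$ that it covers. Apply Lemma 4 to it at time $1/2$, and let $v\downarrow0$ outside a null set. For a.e. $\gamma\in H$, writing $y=y_\gamma$, we get
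$$\Big(\frac{b_0+b_1}2\;y\Big(\frac{r_0+r_1}2\Big)\Big)^{1/N}\ge\sigma^{(1/2)}_{K,N}(r_1-r_0)\Big[(b_0\,y(r_0))^{1/N}+(b_1\,y(r_1))^{1/N}\Big].\tag{14}$$

Thus, for $\nu^s_a$-a.e. $\gamma$, (14) holds for all rational $r_0<r_1$ in $I_\gamma$ and all sufficiently small rational $b_0,b_1>0$. By homogeneity and continuity in $(b_0,b_1)$, and by right-continuity of $y$, it holds for all $r_0<r_1$ in $I_\gamma$ and all $b_0,b_1>0$.

Put $w=y^{1/(N-1)}$ and choose $b_i=w(r_i)$, so that $(b_iy(r_i))^{1/N}=w(r_i)$. With $r_0=r-\delta$ and $r_1=r+\delta$, inequality (14) becomes
$$w(r-\delta)+w(r+\delta)\le2\big(2\sigma^{(1/2)}_{K,N}(2\delta)\big)^{-\frac N{N-1}}w(r)=\Big(2-\frac{K\delta^2}{N-1}+O(\delta^4)\Big)w(r).$$
Subtract $2w(r)$, divide by $\delta^2$, integrate against a nonnegative test function, and let $\delta\to0$. This gives $w''+\frac K{N-1}w\le0$ in distributions.

In particular, $w$ agrees a.e. with a locally semiconcave, hence continuous, function. By right-continuity it agrees with that function everywhere. Now (C2) and the substitution $r=(t-s)\ell$ finish the proof. $\square$

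## 6. Proof of the theorem

Discard a null set so that Proposition 8 holds for every $\gamma\in G$ and every rational $s\in(0,1)$. Fix $\gamma\in G$.

### Part (B)

Since $Y_s$ is affine in $s$,
$$z=\frac{3\,(Y_{1/3}-Y_{2/3})}{J}.$$
By (C3) and the positivity of $J$ on $[0,1]$, the function $z$ is locally Lipschitz on $(0,1)$ and extends continuously to $[0,1]$. By (12), $z'\ge z^2$ a.e. Therefore
$$L(t)=\exp\Big(-\int_0^tz\Big)$$
satisfies $L''=(z^2-z')L\le0$, and so is concave. A concave function lies below its tangent lines, so
$$0<L(s)\le L(t)+(s-t)L'(t)=L(t)\,p_s(t)\qquad(s,t\in[0,1]),\tag{15}$$
with equality when $s=t$.

In particular, $p_s(t)>0$ on $[0,1]^2$. By continuity in $(s,t)$, the function $Y_s$ is $(K\ell^2,N-1)$-concave on $[0,1]$ for every $s\in[0,1]$. Moreover, (15) says that
$$Y(t):=\frac{J(t)}{L(t)}=\min_{s\in[0,1]}\frac{Y_s(t)}{L(s)}.$$
By (C1), $Y$ is $(K\ell^2,N-1)$-concave. This proves the factorization.

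Write $w=Y^{1/(N-1)}$. The two concavity properties and Hölder's inequality give
$$\begin{aligned}
J(t)^{1/N}&\ge\big[(1-t)L(0)+tL(1)\big]^{\frac1N}\Big[\sigma^{(1-t)}_{K,N-1}(\ell)\,w(0)+\sigma^{(t)}_{K,N-1}(\ell)\,w(1)\Big]^{\frac{N-1}N}\\
&\ge\tau^{(1-t)}_{K,N}(\ell)\,J(0)^{1/N}+\tau^{(t)}_{K,N}(\ell)\,J(1)^{1/N}.
\end{aligned}$$
This is (5). The argument applies with any $N'\ge N$ in place of $N$, and integration gives $\mathsf{CD}(K,N)$.

### Part (A)

By (15), $p_0>0$, so Proposition 7 applies with $s=0$. Put $C=C_0$ and $\nu_a=\nu^0_a$. Discard the null set on which $C(\varphi(\gamma_0))=0$; the proposition still applies to the smaller $G$. With $a=\varphi(\gamma_0)$, define
$$\frac1{\lambda_t(\gamma)}=\ell^2\big(1+tz(t)\big),\qquad\frac1{h_t(\gamma)}=C(a)\,\ell^2\,Y_0(t).$$
Then (2) is the identity $Y_0=p_0J$, and the concavity of $1/h$ is that of $Y_0$.

The second identity in (4) is (11). The first is (13), apart from the endpoint sets $e_0(G_a)$ and $e_1(G_a)$. Each of these two families is disjoint as $a$ varies, so its members are $m$-null for all but countably many $a$.

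It remains to prove (3). Fix $t\in(0,1)$ and regular times $t_0<t<t_1$. Taking $\varepsilon_0=\varepsilon_1$ in (7) gives
$$U(t_0,\varepsilon)\le U(r,\varepsilon)\le U(t_1,\varepsilon)$$
for $t_0<r<t_1$ and small $\varepsilon$. Since $t_0,t_1$ can be taken arbitrarily close to $t$ and $z$ is continuous,
$$\frac{U(r,\varepsilon)}{\varepsilon^2}\to\frac{\ell^2z(t)}2\qquad\text{as }(r,\varepsilon)\to(t,0).\tag{16}$$

The function
$$g_r(\varepsilon)=(r+\varepsilon)\varphi_{r+\varepsilon}(\gamma_r)-r\varphi_r(\gamma_r)-a\varepsilon=\tfrac12\ell^2\varepsilon^2+(r+\varepsilon)U(r,\varepsilon)$$
is convex in $\varepsilon$, with right derivative $\Phi_{r+\varepsilon}(\gamma_r)-a$. By (16), the convex functions
$$k_\delta(v)=\delta^{-2}g_{t+\delta}(\delta v)$$
converge pointwise to $v^2/(2\lambda_t)$ as $\delta\to0$. The limit is differentiable, so their subgradients at $v=-1$ converge to $-1/\lambda_t$. One such subgradient is $(\Phi_t(\gamma_{t+\delta})-a)/\delta$. Since $a=\Phi_t(\gamma_t)$, this is (3). $\blacksquare$

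**Remark ($N=1$).** If the hypothesis holds with $N=1$, it holds for every $N'>1$, and the functions $J,h,\lambda$ do not depend on $N'$. Letting $N'\downarrow1$ along a sequence shows that $h_t$ is constant in $t$ and that (5) holds with $N=1$.
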